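# The thermal-noise limit of superfluid ⁴He gravitational wave detectors, and a helium-film detector that approaches it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acoustic modes of superfluid helium have been proposed as tunable detectors of gravitational waves from pulsars, with sensitivities computed for rigid, noiseless containers. Here we include the container and find the best sensitivity that any geometry can reach. Part of the thermal stress in the solid imitates a gravitational wave exactly, so the strain noise obeys $S_h\ge 4k_BT/(\omega GVQ_s)$, where $G$, $V$ and $Q_s$ are the shear modulus, volume and quality factor of the solid. Feedback, squeezing and a higher helium $Q$ cannot lower this limit. A thin disc of Gaussian profile attains it. We then describe a simpler tunable detector, formed by two silicon rods coupled through half a gram of helium. For a silicon quality factor of $2\times10^9$, its projected noise near 1.1 kHz is $2.4\times10^{-24}/\sqrt{\rm Hz}$. This is eight times lower than that of the proposed 16 kg helium cylinder with the same dimensions, temperature and helium $Q$.

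## I. Introduction

Continuous gravitational waves from millisecond pulsars would carry information about the interior of neutron stars, but they remain undetected in the fourth LIGO–Virgo–KAGRA run [1]. Their frequencies are known, which makes them natural targets for narrowband detectors.

Singh, De Lorenzo, Pikovski and Schwab [2] proposed such a detector: a cylinder of superfluid ⁴He, tuned by pressure and read out with microwaves. Their main result is the thermal strain noise

$$S_h=\frac{160\,k_BT}{M A_G\,\mathcal D\,Q\,\omega^3},\tag{1}$$

where $M$ is the helium mass, $A_G$ the effective area of the mode and $\mathcal D$ its directivity. We use one-sided spectra, which are twice the two-sided spectra of Ref. [2]. That work considers two cylinders of radius 10.8 cm, Gen1 (0.5 m long) and Gen2 (3 m long). At 1085 Hz, with $T=5$ mK and $Q=10^{11}$, Eq. (1) gives $4.8\times10^{-23}/\sqrt{\rm Hz}$ and $1.95\times10^{-23}/\sqrt{\rm Hz}$. The best geometry was left as an open problem.

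Later experiments reached $Q=1.4\times10^8$ [3] and, with a cross-shaped prototype, a sensitivity of $8\times10^{-19}/\sqrt{\rm Hz}$ [4]. To our knowledge, Gen2 remains the most sensitive helium design worked out for this band.

With rigid walls the geometry problem has no solution. Two half-wave cells oscillating in opposition a distance $D$ apart have $A_G\propto D^2$, so Eq. (1) can be made arbitrarily small. The solid that holds the cells must therefore be part of the calculation.

We build on two known ideas. Dyson showed that a gravitational wave drives an elastic body through its shear modulus [5]. This coupling has been rederived in relativistic elasticity [6] and is used in seismic searches [7]. The fluctuation-dissipation theorem relates thermal noise to local elastic loss [8], and has been applied to particular acoustic antennas [9]. Wall loss has also been computed for one helium cell [10]. What we add is a limit valid for all geometries, a geometry that attains it, and a tunable design that comes within a factor of 1.6 of it.

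Section II derives the limit. Section III describes the helium-film detector, and Section IV gives its sensitivity to known pulsars. Section V compares it with other detectors, and Section VI concludes. The appendices treat pressurized containers, the end faces of the rods and the optimal geometry.

## II. Gravitational waves acting on a liquid and its container

Consider a freely floating antenna made of helium and a linear elastic solid, much smaller than the gravitational wavelength. We write the wave as $h_{ij}=h(t)e_{ij}$, where $e$ is traceless and $e:e\equiv e_{ij}e_{ij}=2$. Let $\mathbf u$ be the displacement in transverse-traceless coordinates and $\varepsilon(\mathbf u)$ its symmetrized gradient. The equations of motion are [5,6]

$$\rho\ddot{\mathbf u}=\nabla\cdot\sigma,\qquad 
\sigma=\begin{cases}\hat C\left[\varepsilon(\mathbf u)+\tfrac12 h\,e\right]+s&\text{in the solid},\\[2pt] -p\,\mathbb 1&\text{in the helium}.\end{cases}\tag{2}$$

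The traction and the normal displacement are continuous at interfaces, and the traction vanishes on free surfaces. A traceless metric perturbation leaves proper volumes unchanged, so $h$ does not appear in the equations for the helium. We neglect static stress until Appendix A.

Here $\hat C=(1-i/Q_s)C$, where $C$ is the stiffness tensor, which may be anisotropic. The thermal stress $s$ is Gaussian, with cross-spectrum [8]

$$N\,\delta(\mathbf x-\mathbf x'),\qquad N=\frac{4k_BT}{\omega Q_s}\,C.\tag{3}$$

We define $G=\tfrac14\,e:Ce$, which for an isotropic solid is the shear modulus. Terms of relative order $Q_s^{-2}$ are dropped.

We call a detector *mechanical* if its record depends on the wave only through $\mathbf u$ and the helium density. Its other noise sources must be independent of $s$. The readout may have many channels, the helium may be nonlinear or modulated in time, and control forces may depend on the record. The resonant readouts of Refs. [2,4] are of this kind.

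**Container limit.** *The record of a mechanical detector contains no more information about $h$ than the time series $h(t)+n(t)$, where $n$ is Gaussian noise with spectrum $S_*$ given by*

$$\frac1{S_*}=\frac{\omega}{4k_B}\int_{\rm solid}\frac{GQ_s}{T}\,dV.\tag{4}$$

*In particular, a linear detector built from a uniform solid of volume $V$ has*

$$S_h\ \ge\ S_*=\frac{4k_BT}{\omega\,G\,V\,Q_s}.\tag{5}$$

To prove this, put $b=\tfrac12\hat Ce$. The wave and the thermal stress enter Eq. (2) and its boundary conditions only through the sum $bh+s$. Equation (4) can be written as $S_*^{-1}=\int \bar b:N^{-1}b\,dV$, where the bar denotes complex conjugation. At each frequency define

$$n=S_*\int\bar b:N^{-1}s\,dV,\qquad s_\perp=s-b\,n.\tag{6}$$

By Eq. (3), the spectrum of $n$ is $S_*$, and the cross-spectrum of $s(\mathbf x)$ with $n$ is $S_*b(\mathbf x)$. The cross-spectrum of $s_\perp$ with $n$ therefore vanishes. Since they are jointly Gaussian, they are independent. Now

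$$bh+s=b\,(h+n)+s_\perp .\tag{7}$$

The record is thus a function of $h+n$ and of noises independent of both $h$ and $n$. Anyone given $h+n$ could generate a record with the same statistics, which proves the first statement. For a linear detector the calibrated output is $h+n$ plus independent noise, which proves Eq. (5).

Neither the mass nor the quality factor of the helium appears in this limit. The mechanical squeezing suggested in Ref. [2] cannot evade it either.

**Tuning limit.** Helium tunes a resonance only to the extent that it stores the mode's energy, and this adds noise. Consider an isolated high-$Q$ mode with displacement $\mathbf w$, stress $\sigma$ and reduced mass $\mu=\int\rho|\mathbf w|^2dV$. Define

$$U_s=\int_{\rm solid}\sigma:C^{-1}\sigma\,dV,\qquad U_{\rm He}=\int_{\rm He}\frac{p^2}{K}\,dV,\qquad R=\frac{U_{\rm He}}{U_s},\tag{8}$$

where $K$ is the bulk modulus of helium. Then $\mu\omega^2=U_s+U_{\rm He}$, and Rayleigh's principle gives the tunability $\partial\ln\omega^2/\partial\ln K=R/(1+R)$.

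Projecting Eq. (2) onto the mode gives the force $-h\Gamma/2$, with

$$\Gamma=\int_{\rm solid}e:\sigma\,dV=\omega^2\int_{\rm all}\rho\,\mathbf w\cdot e\,\mathbf x\,dV.\tag{9}$$

To obtain the second form, multiply $\nabla\cdot\sigma=-\rho\omega^2\mathbf w$ by $e\,\mathbf x$, integrate by parts, and use $e:\mathbb 1=0$ in the helium. This form is the usual tidal coupling. The identity shows that a quadrupole moment of the helium must be balanced by shear stress in the solid, however stiff the solid is.

The thermal force spectrum is $(4k_BT/\omega)(U_s/Q_s+U_{\rm He}/Q_{\rm He})$, so

$$S_h=\frac{16k_BT}{\omega}\,\frac{U_s}{\Gamma^2}\left(\frac1{Q_s}+\frac{R}{Q_{\rm He}}\right).\tag{10}$$

The definitions of Ref. [2] give $MA_G\mathcal D=10\Gamma^2/(\mu\omega^4)$, so Eq. (10) reduces to Eq. (1) for rigid walls. For real walls, the Cauchy–Schwarz inequality gives $\Gamma^2\le U_s\int e:Ce\,dV=4GVU_s$. Hence

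$$\boxed{\,S_h\ \ge\ \frac{4k_BT}{\omega GV}\left(\frac1{Q_s}+\frac R{Q_{\rm He}}\right).}\tag{11}$$

Equality holds exactly when the strain in the solid is uniform and proportional to $e$. Appendix C shows that, in thin-plate theory, a Gaussian disc carrying ideal helium resonators attains Eq. (11) for every $R$.

These limits constrain the original designs. The niobium wall in Ref. [10] was assigned its measured millikelvin value $Q_s=4\times10^7$. With $G=38$ GPa, Eq. (5) shows that the projected sensitivity of Gen1 requires at least 100 kg of such niobium, whatever its shape. Gen2 requires at least 600 kg.

## III. Superfluid helium film detector

Equation (11) suggests filling the available space with a low-loss solid under nearly uniform stress, and using helium only as an adjustable spring.

We take two coaxial rods, each of length $\ell$, radius $a$, area $A=\pi a^2$, density $\rho_s$ and Young's modulus $E$. Their inner faces are separated by a helium film of thickness $d\ll a$. This is the layout of the early split-bar detectors [11], with helium in place of the piezoelectric element. The rim of the film is open, for example to a reservoir much larger than the film, and we model it by $p=0$. No pressurization is needed.

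**The rods.** We use thin-rod theory, with the leading end correction derived in Appendix B. Let $k=\omega\sqrt{\rho_s/E}$ and $\theta=k\ell$, and measure $z$ outward from an inner face. In the symmetric mode the mean film pressure $P$ acts at $z=0$ and the end $z=\ell$ is free, so

$$\sigma_{zz}=-P\,\frac{\sin k(\ell-z)}{\sin\theta},\qquad w_z=-\frac{P}{Ek}\,\frac{\cos k(\ell-z)}{\sin\theta}.\tag{12}$$

The gap changes by $\delta=2w_z(0)=-2P\cot\theta/(Ek)$. For optimal orientation, $e_{zz}=1$, integration over both rods gives

$$\Gamma=-\frac{2AP(1-\cos\theta)}{k\sin\theta},\qquad U_s=\frac{AP^2(\theta-\sin\theta\cos\theta)}{Ek\sin^2\theta}.\tag{13}$$

**The film.** Averaged across the gap, the helium obeys $p=-K(\delta/d+\nabla\cdot\mathbf w_\parallel)$ and $\rho_{\rm He}\omega^2\mathbf w_\parallel=\nabla p$. With $\kappa=\omega/c_{\rm He}$, these combine to $\kappa^{-2}\nabla^2p+p=-K\delta/d$. The regular solution that vanishes at the rim is

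$$p(r)=-\frac{K\delta}{d}\left[1-\frac{J_0(\kappa r)}{J_0(\kappa a)}\right].\tag{14}$$

The mean and mean square of the bracket over the face are

$$F_1=1-\frac{2J_1(\kappa a)}{\kappa a\,J_0(\kappa a)},\qquad F_2=2F_1+\frac{J_1^2(\kappa a)}{J_0^2(\kappa a)}.\tag{15}$$

Since $F_1=-J_2(\kappa a)/J_0(\kappa a)$, it is positive for $2.405<\kappa a<5.136$. In this range the film acts as a spring although its rim is open.

**The coupled mode.** Equating the mean of Eq. (14) to $P$ gives the gap that tunes the detector to $\omega$:

$$d=\frac{2KF_1\cot\theta}{Ek},\qquad 0<\theta<\frac\pi2.\tag{16}$$

The film stores $U_{\rm He}=AdP^2F_2/(KF_1^2)$. Dividing by $U_s$ from Eq. (13) gives

$$R=\frac{F_2}{F_1}\,\frac{2\sin\theta\cos\theta}{\theta-\sin\theta\cos\theta}.\tag{17}$$

With $V=2A\ell$, Eq. (10) becomes

$$\boxed{\,S_h=\frac{16k_BT}{\omega EV\eta}\left(\frac{1+\chi}{Q_s}+\frac R{Q_{\rm He}}\right),\qquad \eta=\frac{2(1-\cos\theta)^2}{\theta(\theta-\sin\theta\cos\theta)}.}\tag{18}$$

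Here $\chi$ is the fractional increase in elastic energy caused by the nonuniform pressure on the faces. It is bounded in Eq. (B3).

The factor $\eta$ is the squared mean of the rod stress divided by its mean square. It runs from $3/4$ at $\theta\to0$ to $8/\pi^2$ at $\theta=\pi/2$, so tuning hardly changes the efficiency of the rods. At $\theta=\pi/2$ and $\chi=0$, Eq. (18) gives the standard noise of a solid bar, $2\pi^2k_BT/(\omega EVQ_s)$.

## IV. Noise mechanisms and sensitivity to pulsars

We give the rods the dimensions of the Gen2 helium volume, $a=10.8$ cm and $2\ell=3$ m. For silicon along $\langle111\rangle$, $E=188$ GPa and $\rho_s=2330$ kg/m³, so the total mass is 256 kg. For helium, $c_{\rm He}=238$ m/s and $\rho_{\rm He}=145$ kg/m³.

As in Ref. [2], we take $T=5$ mK and $Q_{\rm He}=10^{11}$. We take $Q_s=2\times10^9$, the value measured in a silicon crystal at 3.5 K [12]. A 60 cm rod has reached $1.9\times10^9$ at 5 K and 7.4 kHz [13].

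Consider PSR J1301+0833, whose signal is expected at 1084.76 Hz. Then

$$\theta=1.138,\quad\kappa a=3.093,\quad F_1=1.677,\quad F_2=4.452,$$

which give $\eta=0.782$, $R=2.67$ and $\chi\le0.125$. The gap is 89 μm and holds 0.47 g of helium. Using the upper bound on $\chi$, as we do in both tables,

$$\sqrt{S_h}=2.4\times10^{-24}/\sqrt{\rm Hz}.\tag{19}$$

The largest value of $G$ over all orientations of silicon is 80 GPa. By Eq. (5), no mechanical detector made from this much silicon can do better than $1.5\times10^{-24}/\sqrt{\rm Hz}$ under the same conditions.

Table I lists five pulsars from Ref. [2]. For a direct comparison we use the detection criterion of that work, which in our convention is $h_{\min}=\sqrt{2S_h/(N_d\tau)}$ for $N_d$ optimally oriented detectors and integration time $\tau$.

**Table I.** Projections for two detectors and one year of integration. Spin-down limits $h_{sd}$ are from Ref. [4]. Gen2 values are from Ref. [2], with the starred entries rescaled from its Gen1 values.

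| Pulsar | $f_{GW}$ (Hz) | $d$ (μm) | $R$ | $\sqrt{S_h}$ ($10^{-24}/\sqrt{\rm Hz}$) | $h_{\min}$, film ($10^{-27}$) | $h_{\min}$, Gen2 ($10^{-27}$) | $h_{sd}$ ($10^{-27}$) |
|---|---|---|---|---|---|---|---|
| J0034−0534 | 1065.4 | 102 | 3.0 | 2.5 | 0.44 | 3.6 | 0.89 |
| J1843−1113 | 1083.6 | 90 | 2.7 | 2.4 | 0.43 | 3.5 | 1.2 |
| J1301+0833 | 1084.8 | 89 | 2.7 | 2.4 | 0.43 | 3.5 | 1.6 |
| J1959+2048 | 1244.2 | 32 | 1.0 | 2.3 | 0.40 | 2.9* | 1.2 |
| J1939+2134 | 1283.9 | 24 | 0.8 | 2.2 | 0.40 | 2.7* | 2.0 |

By this criterion the film detector passes all five spin-down limits, while Gen2 passes none. The criterion is optimistic for both designs. The usual estimate for a 95% upper limit with unknown source orientation, $10.8\sqrt{S_h/(N_d\tau)}$ [14], gives about $3\times10^{-27}$ for the film detector, somewhat above these limits.

Table II shows how the comparison depends on the two quality factors. With only the helium $Q$ already measured [3], the film detector would still exceed the sensitivity projected for Gen2 at $Q_{\rm He}=10^{11}$. It also stays slightly ahead if instead the silicon is fifty times lossier than assumed.

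**Table II.** Strain noise in ${\rm Hz}^{-1/2}$ at 1084.76 Hz and 5 mK. Gen2 is credited with a noiseless container.

| $Q_{\rm He}$ | $Q_s$ | Gen2 | Film detector | Ratio |
|---|---|---|---|---|
| $10^{11}$ | $2\times10^9$ | $1.95\times10^{-23}$ | $2.4\times10^{-24}$ | 8.0 |
| $10^{10}$ | $2\times10^9$ | $6.2\times10^{-23}$ | $2.9\times10^{-24}$ | 21 |
| $1.4\times10^8$ | $2\times10^9$ | $5.2\times10^{-22}$ | $1.4\times10^{-23}$ | 37 |
| $10^{11}$ | $4\times10^7$ | $1.95\times10^{-23}$ | $1.7\times10^{-23}$ | 1.2 |

**Readout.** Superconducting electrodes on the inner faces can form the capacitor of a microwave resonator. The zero-point motion of the gap is

$$\delta_{zp}=|\delta|\sqrt{\frac{\hbar\omega}{2(U_s+U_{\rm He})}}\approx4\times10^{-21}\ {\rm m}.\tag{20}$$

If this capacitor dominates a resonator at $\omega_c/2\pi=1.6$ GHz, the coupling is $g_0=\omega_c\delta_{zp}/2d\approx2\pi\times4\times10^{-8}$ Hz. This is about 500 times the value quoted in Ref. [2]. The coupled mode has $Q\approx6\times10^9$. The cooperativity per photon, which scales as $g_0^2Q$, is therefore about $10^4$ times larger at equal cavity linewidth, and the thermal motion is correspondingly easier to resolve.

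The wave also changes the proper gap directly, by $hd/2$. This is smaller than the resonant motion by a factor of order $d/(Q\ell)\sim10^{-14}$, so the detector is mechanical in the sense of Section II.

**Assumptions.** These numbers are projections from Eq. (18). Like Ref. [2], we assume vibration isolation, thermalization at 5 mK and tracking of the Doppler-shifted frequency, here by control of the gap. Three further points need measurement.

- The quoted silicon $Q$ was measured at a few kelvin. Much larger losses have been seen in small silicon oscillators below 1 K [15].
- Suspension and electrode losses count toward $1/Q_s$. The rods have no displacement node, so their supports must be soft.
- Losses at the rim count toward $1/Q_{\rm He}$. We have not calculated them, and the helium $Q$ of Ref. [3] was measured in bulk.

## V. Comparison with other detectors

- **Helium cavities.** Equation (11) applies to the cylinders of Ref. [2], the cross of Ref. [4], Helmholtz resonators and any other cell shape. Raising $Q_{\rm He}$ beyond $RQ_s$ gains at most a factor of $\sqrt2$ in strain. The film detector improves on Gen2 by using a low-loss solid efficiently, with about 30,000 times less helium.

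- **Bars and spheres.** Ultracold solid antennas were proposed for millisecond pulsars in Ref. [16], but their frequencies are set by their size. For Poisson ratio $1/3$, an optimally oriented bar has $S_*/S_h=\eta E/4G=0.54$. The fundamental quadrupole mode of a solid sphere has 1.17 times the cross section of a bar of equal mass and material [17], giving 0.63. The Gaussian disc reaches 1 for both polarizations at normal incidence. The sphere retains better sky coverage through its five degenerate modes.

- **Interferometers.** The noise of Advanced LIGO near 1.1 kHz in its fourth run was roughly $5\times10^{-24}/\sqrt{\rm Hz}$ [18]. Equation (19) is about half of this, although it is a narrowband projection and LIGO's figure is a broadband measurement. Our limit does not apply to interferometers, or to other detectors in which the wave acts directly on an electromagnetic field.

## VI. Conclusions and outlook

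A gravitational wave reaches the helium only through shear stress in the surrounding solid, and thermal stress in the solid follows the same path. This gives the limit of Eq. (5) for every mechanical detector, and Eq. (11) once helium loss is included. A thin Gaussian disc attains both, which answers the geometry question of Ref. [2] for a given amount of isotropic solid. Two silicon rods and a helium film come within a factor of 1.6 of the limit and improve the projected Gen2 sensitivity eightfold.

The most useful next measurements are the loss of large silicon crystals below 100 mK and the loss of an open helium film. On the theoretical side, Appendix A leaves room for foil containers whose stiffness comes mainly from tension.

## Appendix A: Pressurized containers

Let a connected container hold helium of volume $V_{\rm He}$ at static pressure $P_0$, and let $\sigma_0$ be the resulting wall stress. The elastic energy density gains the term $\sigma_0:\mathcal E$, where

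$$\mathcal E=\tfrac12\left[(\mathbb 1+\nabla\mathbf u)^T(\mathbb 1+he)(\mathbb 1+\nabla\mathbf u)-\mathbb 1\right].\tag{A1}$$

The terms quadratic in $\mathbf u$ change the dynamics, but not the argument of Section II. The term bilinear in $h$ and $\mathbf u$ is an extra coupling $hL(\mathbf u)$, with

$$L(\mathbf u)=\int(e\sigma_0):\nabla\mathbf u\,dV.\tag{A2}$$

Static equilibrium gives $\int\sigma_0\,dV=P_0V_{\rm He}\mathbb 1$, so $L$ vanishes on rigid motions.

Let $C_K$ be the constant in Korn's inequality for the container, $\min_W\|\nabla\mathbf u-W\|\le C_K\|\varepsilon(\mathbf u)\|$. Here the norms are $L^2$ norms and $W$ ranges over constant antisymmetric matrices. If $\sigma_{\max}$ is the largest magnitude of a principal value of $\sigma_0$, then

$$|L(\mathbf u)|\le C_K\sigma_{\max}\sqrt{2V}\,\|\varepsilon(\mathbf u)\|.\tag{A3}$$

By the Riesz representation theorem, $L(\mathbf u)=\int b':\varepsilon(\mathbf u)\,dV$ for a symmetric field $b'$ with $\|b'\|\le C_K\sigma_{\max}\sqrt{2V}$. The proof of the container limit then holds with $b$ replaced by $b+b'$.

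For a uniform isotropic solid with nonnegative Poisson ratio, the smallest eigenvalue of $C$ is $2G$. In the norm weighted by $C^{-1}$, the field $b$ has norm $\sqrt{GV}$ and $b'$ has norm at most $C_K\sigma_{\max}\sqrt{V/G}$. The triangle inequality gives

$$S_h\ge\frac{S_*}{(1+C_K\sigma_{\max}/G)^2}.\tag{A4}$$

A niobium wall stressed to 10 MPa has $\sigma_{\max}/G<3\times10^{-4}$. The correction therefore matters only for very flexible walls, with $C_K$ of several hundred or more.

## Appendix B: End faces of the rods

The load on each inner face is the uniform pressure $P$ plus an axisymmetric normal stress $q(r)=P-p(r)$. This has zero mean, and

$$\int q^2dA=AP^2\left(\frac{F_2}{F_1^2}-1\right).\tag{B1}$$

The stress due to $q$ decays over a distance of order $a$ and is quasistatic, because $ka\ll1$. Its volume integral equals the first moment of the load, which vanishes. To first order in $a/\ell$ it therefore changes neither $\Gamma$ nor the energy of the main stress field, and adds only its own energy $U_{\rm end}$.

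We bound $U_{\rm end}$ by the principle of minimum complementary energy. Let $\psi(r)$ solve $\nabla^2\psi=q$ with $\psi(a)=0$. Because $q$ has zero mean, $\psi'(a)=0$ as well. With transverse indices $i,j$, take

$$\sigma_{zz}=q\,Z,\qquad\sigma_{iz}=-Z'\,\partial_i\psi,\qquad\sigma_{ij}=Z''\psi\,\delta_{ij},\tag{B2}$$

where $Z(z)=(1+\lambda z)e^{-\lambda z}$. This field is divergence-free, leaves the side wall free of traction, and matches the load at $z=0$.

The integrals of $Z^2$, $Z'^2$ and $Z''^2$ over $z>0$ are $5/(4\lambda)$, $\lambda/4$ and $\lambda^3/4$. The lowest buckling and vibration eigenvalues of a clamped circular plate give

$$\int|\nabla\psi|^2dA\le\frac{a^2}{14.68}\int q^2dA,\qquad\int\psi^2dA\le\frac{a^4}{104.3}\int q^2dA.$$

Choosing $\lambda=3/a$, we find

$$\int\sigma:\sigma\,dV\le\left(\frac5{12}+\frac{1.5}{14.68}+\frac{13.5}{104.3}\right)a\int q^2dA<0.65\,a\int q^2dA.$$

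The smallest eigenvalue of the stiffness of silicon is $C_{11}-C_{12}=102$ GPa. Each rod therefore has $U_{\rm end}\le1.2\,(a/E)\int q^2dA$. With Eqs. (13) and (B1),

$$\chi=\frac{2U_{\rm end}}{U_s}\le2.4\,ka\left(\frac{F_2}{F_1^2}-1\right)\frac{\sin^2\theta}{\theta-\sin\theta\cos\theta}.\tag{B3}$$

This bound lies between 0.12 and 0.17 for the entries of Table I.

The remaining corrections to rod theory are of order $(a/\ell)^2\approx0.005$. Warping of the faces also changes the film profile at relative order $Ka/(Ed)$, which is 0.05 at 1085 Hz and 0.2 at 1284 Hz. This shifts the gap needed for a given frequency. At fixed frequency it affects Eq. (18) only through $\chi$ and $R$, which together account for less than 20% of the noise power in Table I.

## Appendix C: The optimal detector geometry

Equality in Eq. (11) requires a mode whose strain is uniform throughout the solid. The gradient of the thickness must then supply the force that accelerates the material. The same requirement leads to the Gaussian profiles of uniform-strength turbine discs and ultrasonic resonators [19], and we adapt that profile to a shear mode.

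Take a thin isotropic disc of thickness

$$t(r)=t_0\,e^{-r^2/2r_0^2},\qquad t_0\ll r_0,\tag{C1}$$

with volume $V=2\pi r_0^2t_0$. Distribute small helium resonators over it, symmetrically about its midplane. We model each as a mass on a helium spring, with natural frequency $\omega_H$ in both in-plane directions. Their moving mass per unit area is $\beta\rho_st(r)$. If $\mathbf v$ is their displacement, the plane-stress equations are

$$\nabla\cdot(t\sigma)+\rho_st\,\omega^2(\mathbf w+\beta\mathbf v)=0,\qquad(\omega_H^2-\omega^2)\,\mathbf v=\omega_H^2\,\mathbf w.\tag{C2}$$

Let $e$ be either polarization of a wave at normal incidence, and try $\mathbf w=e\,\mathbf x$. The stress is the constant $\sigma=2Ge$, so $\nabla\cdot(t\sigma)=-(2G/r_0^2)\,t\,e\,\mathbf x$. Equation (C2) then holds at every point provided that

$$\omega^2\left(1+\frac{\beta\omega_H^2}{\omega_H^2-\omega^2}\right)=\omega_0^2\equiv\frac{2G}{\rho_sr_0^2}.\tag{C3}$$

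For this mode $\Gamma=U_s=4GV$. Equation (10) therefore gives equality in Eq. (11), for both polarizations and for every tuning of $\omega_H$.

It remains to find which values of $R$ occur. Since $\int t\,|\mathbf w|^2dA=2r_0^2V$, we can write

$$U_s=\omega_0^2\int\rho_st\,|\mathbf w|^2dA,\qquad U_{\rm He}=\beta\omega_H^2\int\rho_st\,|\mathbf v-\mathbf w|^2dA.$$

Put $\Delta=\omega_0^2/\omega^2-1$. Equation (C3) gives $\omega_H^2=\omega^2\Delta/(\Delta-\beta)$ and $\mathbf v-\mathbf w=\mathbf w\,(\Delta-\beta)/\beta$. Hence

$$R=\frac{\Delta(\Delta-\beta)}{\beta(1+\Delta)}.\tag{C4}$$

As $\Delta$ increases from $\beta$, this takes every positive value. For any $\omega$, $V$, $\beta$ and $R$ we can thus choose $r_0$, $t_0$ and $\omega_H$ to attain Eq. (11). The volume may be divided among several discs to keep each one thin. The limit $R\to0$ attains Eq. (5).

The disc can be made finite. Cut it at radius $r_1$ and attach separate masses along the rim, with line density $m=2Gt(r_1)/(\omega_0^2r_1)$ and the same proportion of resonators. Their inertia balances the edge traction $2Gt\,e\,\hat{\mathbf r}$, so the mode is unchanged. Their total mass, $2\pi\rho_sr_0^2t(r_1)$, equals the mass removed. The strained fraction of the solid is then $1-e^{-r_1^2/2r_0^2}$, which is 99% at $r_1=3r_0$. For niobium with $\omega_0/2\pi=1085$ Hz, $r_0=0.44$ m.

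Equality is exact within this model. Plane-stress theory neglects terms of order $(t_0/r_0)^2$. Real resonator housings add a volume proportional to $\beta$, which can be made small. They also store a fraction of order $K/G\sim10^{-4}$ of the helium energy, which is negligible for $R\ll G/K$.

## References

1. LIGO Scientific, Virgo and KAGRA Collaborations, arXiv:2603.25938 and arXiv:2603.14168.
2. S. Singh, L. A. De Lorenzo, I. Pikovski and K. C. Schwab, New J. Phys. **19**, 073023 (2017); arXiv:1606.04980.
3. L. A. De Lorenzo and K. C. Schwab, arXiv:1607.07902.
4. V. Vadakkumbatt, M. Hirschel, J. Manley, T. J. Clark, S. Singh and J. P. Davis, Phys. Rev. D **104**, 082001 (2021); arXiv:2107.00120.
5. F. J. Dyson, Astrophys. J. **156**, 529 (1969).
6. E. Belgacem, M. Maggiore and T. Moreau, arXiv:2403.16550; J. Natário and F. Nazaré, arXiv:2605.28932.
7. M. Coughlin and J. Harms, arXiv:1406.1147.
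8. H. B. Callen and T. A. Welton, Phys. Rev. **83**, 34 (1951); Yu. Levin, Phys. Rev. D **57**, 659 (1998).
9. M. Bonaldi *et al.*, arXiv:gr-qc/0605004.
10. L. A. De Lorenzo and K. C. Schwab, New J. Phys. **16**, 113020 (2014); arXiv:1308.2164.
11. R. W. P. Drever, J. Hough, R. Bland and G. W. Lessnoff, Nature **246**, 340 (1973).
12. D. F. McGuigan *et al.*, J. Low Temp. Phys. **30**, 621 (1978).
13. LIGO Document T1200178-v3.
14. R. J. Dupuis and G. Woan, Phys. Rev. D **72**, 102002 (2005).
15. R. N. Kleiman, G. Agnolet and D. J. Bishop, Phys. Rev. Lett. **59**, 2079 (1987).
16. K. C. B. New, G. Chanmugam, W. W. Johnson and J. E. Tohline, arXiv:astro-ph/9503092.
17. J. A. Lobo, Phys. Rev. D **52**, 591 (1995); E. Coccia, J. A. Lobo and J. A. Ortega, Phys. Rev. D **52**, 3735 (1995).
18. E. Capote *et al.*, Phys. Rev. D **111**, 062002 (2025).
19. A. Stodola, *Steam and Gas Turbines* (McGraw-Hill, 1927); C. Kleesattel, Acustica **12**, 322 (1962).
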